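\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title[Quadratic variation of Hermite processes]{A short proof of the
Rosenblatt limit and the reproduction property for variations of Hermite
processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hermite process of order $q\geq 2$ whose Hurst parameter $H$ lies
in $(\frac12,1)$. Chronopoulou, Tudor and Viens showed that its renormalized
quadratic variation converges in $L^2(\Omega)$ to a Rosenblatt random
variable. We give a short proof of this theorem, which replaces the
asymptotic analysis of singular kernels by one elementary inequality and a
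telescoping sum. The proof also yields the exact order of the error. As
applications we recover their reproduction property, with a corrected range
of parameters, and their results on the estimation of $H$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The Hurst parameter of a self-similar process can be read from the size of its
squared increments, and the error made in doing so is governed by the centered
quadratic variation. For fractional Brownian motion (fBm) the behavior of this
statistic is classical \cite{BrMa,DM,Ta1}: its limit is Gaussian when
$H\leq\frac34$ and has the Rosenblatt law when $H>\frac34$.

Hermite processes have the covariance of fBm but live in a Wiener chaos of
arbitrary order $q$. For $q\geq2$ the Gaussian regime disappears, and the
limit is a Rosenblatt variable for every $H\in(\frac12,1)$. This was proved by
Tudor and Viens \cite{TV} for $q=2$, and by Chronopoulou, Tudor and Viens
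\cite{CTV} in general. They expand the statistic in Wiener chaos and estimate
the variance of each term through Riemann sums of fourfold singular integrals.
To identify the limit, they then cut the kernel of the second-chaos term into
four pieces, discard three, freeze the singular factors of the fourth at the
grid points, and pass to the limit in another Riemann sum. Tran \cite{Tran}
extended the theorem to Hermite random fields by the same strategy. Recently
Assaad \cite{As} obtained an analogue, with a polynomial rate, for
fractionally filtered generalized Hermite processes of index at most
$\frac12$, using scalar-product identities and power counting on diagrams.

Our purpose is to show that, for the theorem of \cite{CTV}, everything after
the chaos expansion can be replaced by a few lines.

\subsection{Main results: summary and discussion}
Fix an integer $q\geq1$ and $H\in(\frac12,1)$. Let $Z=Z^{(q,H)}$ be the Hermite
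process of Definition \ref{defH}, and set
\[
V_N=\frac1N\sum_{i=0}^{N-1}
\Big[N^{2H}\big(Z_{\frac{i+1}N}-Z_{\frac iN}\big)^2-1\Big],
\qquad \alpha=\frac{2-2H}{q}.
\]
Note that $q\alpha<1$. For integers $n\geq0$ with $n\alpha<1$, put
\[
\beta_n=\int_0^1\!\!\int_0^1|u-v|^{-n\alpha}\,du\,dv
=\frac{2}{(1-n\alpha)(2-n\alpha)}.
\]
The main theorem is the following; its convergence statement is
\cite[Theorem 1.1]{CTV}.

\begin{theorem}\label{thm1}
Assume $\alpha<\frac12$, that is, either $q\geq2$, or $q=1$ and $H>\frac34$.
Let $R=Z^{(2,1-\alpha)}_1$ be the standard Rosenblatt variable with parameter
$1-\alpha=1+2(H-1)/q$ built on the same Wiener process as $Z$, and let
$\kappa=q\beta_{q-1}\sqrt{2\beta_2}/\beta_q$. Then
\[
\kappa^{-1}N^{(2-2H)/q}\,V_N\longrightarrow R\quad\text{in }L^2(\Omega).
\]
Moreover, for $q\geq2$,
\begin{equation}\label{rate}
\E\big[|N^\alpha V_N-\kappa R|^2\big]\asymp
\begin{cases}
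N^{-2\alpha}&\text{if }\alpha<\frac14,\\
N^{-1/2}\log N&\text{if }\alpha=\frac14,\\
N^{2\alpha-1}&\text{if }\alpha>\frac14.
\end{cases}
\end{equation}
\end{theorem}

Here $a\asymp b$ means $C^{-1}b\leq a\leq Cb$, and throughout $C$ denotes a
constant depending only on $q$ and $H$. The number $\kappa$ is the constant
$c_2c_{1,H}^{1/2}$ of \cite{CTV}, since there $c_2=q\cdot q!$ and
$c_{1,H}=2\beta_2\beta_{q-1}^2(q!\beta_q)^{-2}$. The restriction for $q=1$ is
implicit in \cite{CTV} and is necessary: when it fails, there is no Rosenblatt
variable with parameter $1-\alpha$, and $V_N$ is asymptotically normal.

The idea of the proof is as follows. Rescale time so that the grid cells have
length one. Up to constants, each chaos component of a squared increment is an
average of tensor products over one cell, with respect to some probability
measure. So is each increment of the limiting process. The covariance of two
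such averages is trapped between two numbers that depend on the distance
between the cells, and not on the measures. Hence, if we subtract the limit
cell by cell, the covariances that remain are bounded by the terms of a
telescoping series. No kernel is approximated, and no limit is taken under an
integral sign. The only facts needed from stochastic analysis are the isometry
and the product formula.

Several ingredients come from earlier work. The chaos expansion of $V_N$ is
that of \cite{TV,CTV}, and we write each contraction as one double integral,
as is done for instance in \cite{CRTT}. That the lowest chaos dominates under
long memory is Taqqu's reduction principle \cite{Ta1}. The closest precedent
we know for the comparison with the limit is due to Breton and Nourdin
\cite{BN}, who bound the $L^2$ error for Hermite variations of fBm by
expanding it over pairs of cells. What we add is the observation that only the
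supports and the total masses of the averaging measures matter (Lemma
\ref{lem}), so that their singular densities never have to be examined.

The same estimate identifies the limits of the other chaos components with
long memory. This is the \emph{reproduction property} of \cite{CTV}.

\begin{theorem}\label{thm2}
Let $n=2m$ with $1\leq m\leq q$, let $T_n$ be the projection of $V_N$ on the
$n$th Wiener chaos, and put
$\lambda_n=(q-m)!\binom qm^2\beta_{q-m}/(q!\beta_q)$.
\begin{itemize}
\item If $n\alpha<1$, then $N^{n\alpha/2}T_n$ converges in $L^2(\Omega)$ to
$\lambda_n\sqrt{n!\beta_n}\,Z_1^{(n,1-n\alpha/2)}$.
\item If $n\alpha>1$, then $\sqrt N\,T_n$ converges in law to a centered
normal variable with positive variance.
\item If $n\alpha=1$, then $\sqrt{N/\log N}\,T_n$ converges in law to a
centered normal variable with variance $2\,n!\,\lambda_n^2$.
\end{itemize}
\end{theorem}

For $n=2q$ the three cases are $H>\frac34$, $H<\frac34$ and $H=\frac34$, as in
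\cite[Theorem 1.2]{CTV}. For $n<2q$ that theorem asserts a Hermite limit for
all $H$, but the condition $n\alpha<1$ cannot be dropped. For example, $T_4$
is asymptotically normal when $q=3$ and $H\leq\frac58$.

Finally we recover \cite[Theorem 1.3]{CTV} and its $L^p$ extension. For
$N\geq2$ let
\[
S_N=\frac1N\sum_{i=0}^{N-1}\big(Z_{\frac{i+1}N}-Z_{\frac iN}\big)^2,
\qquad \hat H_N=-\frac{\log S_N}{2\log N}.
\]

\begin{theorem}\label{thm3}
Assume $\alpha<\frac12$. Then $\hat H_N\to H$ almost surely. Both
$N^\alpha V_N$ and
\[
2N^{2(1-\hat H_N)/q}\,(H-\hat H_N)\log N
\]
converge to $\kappa R$, almost surely and in $L^p(\Omega)$ for every
$1\leq p<\infty$.
\end{theorem}

The proof of Theorem \ref{thm1} is complete at the end of Section \ref{secV}.
Sections \ref{secR} and \ref{secE} contain the two applications.

\section{Preliminaries}

\subsection{Products of multiple integrals}
Let $I_n$ denote the $n$-fold Wiener--It\^o integral with respect to a Wiener
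process on $[0,1]$. We use the following facts from \cite[Section 1.1]{N}.
Integrals of different orders are orthogonal. If $\tilde f$ is the
symmetrization of $f\in L^2([0,1]^n)$, then $\|\tilde f\|\leq\|f\|$,
$I_n(f)=I_n(\tilde f)$, and
\begin{equation}\label{isom}
\E[I_n(f)I_n(g)]=n!\,\langle\tilde f,\tilde g\rangle .
\end{equation}
For symmetric $f,g\in L^2([0,1]^n)$ and $0\leq k\leq n$, the contraction
\[
(f\otimes_kg)(y,z)=\int_{[0,1]^k}f(w,y)\,g(w,z)\,dw,
\qquad y,z\in[0,1]^{n-k},
\]
satisfies $\|f\otimes_kg\|\leq\|f\|\,\|g\|$ by the Cauchy--Schwarz inequality,
and
\begin{equation}\label{prod}
I_n(f)^2=n!\,\|f\|^2+\sum_{m=1}^n(n-m)!\binom nm^2I_{2m}(f\otimes_{n-m}f).
\end{equation}

\subsection{Hermite processes}
Let $H'=1-\alpha/2=1+(H-1)/q$, and let $K^{H'}$ be the Volterra kernel of fBm
with parameter $H'$. For $u\in(0,1]$ put
$g_u=(H'(2H'-1))^{-1/2}\,\partial_1K^{H'}(u,\cdot)$. Explicitly, with $B$ the
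Beta function,
\[
g_u(y)=B\big(\alpha,\tfrac{1-\alpha}2\big)^{-1/2}
\Big(\frac uy\Big)^{\frac{1-\alpha}2}(u-y)^{-\frac{1+\alpha}2}
\quad\text{for }0<y<u,
\]
and $g_u(y)=0$ otherwise. We need only two properties of these functions:
\begin{equation}\label{gram}
g_u\geq0,\qquad\int_0^1g_u(y)g_v(y)\,dy=|u-v|^{-\alpha}.
\end{equation}
The identity is classical. For $v<u$, the substitution
$x=\frac{y(u-v)}{v(u-y)}$ reduces it to the definition of
$B(\alpha,\frac{1-\alpha}2)$, and for $u=v$ both sides are infinite. Integrals
of tensor products of the $g_u$ are understood pointwise. Since their
integrands are nonnegative, Tonelli's theorem justifies every exchange of
integrals below.

\begin{definition}\label{defH}
Let $n\geq1$ with $n\alpha<1$. The Hermite process of order $n$ and
self-similarity parameter $H_n=1-n\alpha/2$ is
\[
Z^{(n,H_n)}_t=\frac1{\sqrt{n!\beta_n}}\,
I_n\Big(\int_0^tg_u^{\otimes n}\,du\Big),\qquad t\in[0,1].
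\]
\end{definition}

By \eqref{gram}, the kernel has squared norm $\beta_nt^{2H_n}$. This is the
definition used in \cite{CTV}, with the same normalization, because
$1+(H_n-1)/n=H'$ and $H_n(2H_n-1)=1/\beta_n$ for every such $n$. The choice
$n=q$ gives $Z$, and the choice $n=2$, $t=1$ gives $R$.

\section{The quadratic variation of a Hermite process}\label{secV}

Fix $N$. Let $J_i=(i,i+1]$ for $0\leq i<N$, and let
$h_u=N^{-\alpha/2}g_{u/N}$ for $u\in(0,N]$. The functions $h_u$ again satisfy
\eqref{gram}. We call $F\in L^2([0,1]^n)$ an \emph{average over $J_i$} if
\[
F=\int h_{u_1}\otimes\dots\otimes h_{u_n}\,\mu(du)
\]
for some probability measure $\mu$ on $J_i^n$.

\begin{lemma}\label{lem}
Let $F,G\in L^2([0,1]^n)$ be averages over $J_i$ and $J_j$ respectively, and
let $\ell=|i-j|$. If $\ell\geq2$, then
\[
(\ell+1)^{-n\alpha}\leq\frac1{n!}\,\E[I_n(F)I_n(G)]\leq(\ell-1)^{-n\alpha}.
\]
The lower bound also holds for $\ell=0,1$.
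\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the symmetrizations of the measures defining $F$ and
$G$. By \eqref{isom} and \eqref{gram}, the middle term equals
\[
\langle\tilde F,\tilde G\rangle
=\iint\prod_{a=1}^n|u_a-v_a|^{-\alpha}\,\mu(du)\,\nu(dv),
\]
and $\ell-1\leq|u_a-v_a|\leq\ell+1$ for every $a$.
\end{proof}

We apply the lemma to two families of averages. For $n\alpha<1$, the first is
\[
e_i^{(n)}=\int_{J_i}h_u^{\otimes n}\,du,\qquad\|e_i^{(n)}\|^2=\beta_n .
\]
It represents the increments of the Hermite processes: by Definition
\ref{defH},
\begin{equation}\label{incr}
I_n\big(e_i^{(n)}\big)=\sqrt{n!\beta_n}\;N^{H_n}
\Big(Z^{(n,H_n)}_{\frac{i+1}N}-Z^{(n,H_n)}_{\frac iN}\Big).
\end{equation}
For $1\leq m\leq q$, the second is
$f_i^{(2m)}=\beta_{q-m}^{-1}\,e_i^{(q)}\otimes_{q-m}e_i^{(q)}$, whose norm is
at most $\beta_q/\beta_{q-m}$. By \eqref{gram},
\begin{equation}\label{contr}
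f_i^{(2m)}=\int_{J_i}\int_{J_i}h_u^{\otimes m}\otimes h_v^{\otimes m}\,
\frac{|u-v|^{-(q-m)\alpha}}{\beta_{q-m}}\,du\,dv .
\end{equation}
The weight has total mass one, so $f_i^{(2m)}$ is an average over $J_i$.
Squaring \eqref{incr} for $n=q$ and using \eqref{prod}, we obtain the chaos
expansion
\begin{equation}\label{chaos}
V_N=\sum_{m=1}^q\lambda_{2m}U_{2m},\qquad
U_n=\frac1N\sum_{i=0}^{N-1}I_n\big(f_i^{(n)}\big),
\end{equation}
with $\lambda_{2m}$ as in Theorem \ref{thm2}.

Write $s_N(\gamma)=\sum_{\ell=1}^N\ell^{-\gamma}$. This sum is of order
$N^{1-\gamma}$, $\log N$ or $1$ according as $\gamma<1$, $\gamma=1$ or
$\gamma>1$.

\begin{proposition}\label{prop}
Let $n\in\{2,4,\dots,2q\}$.
\begin{itemize}
\item[(a)] $\E[U_n^2]\asymp s_N(n\alpha)/N$.
\item[(b)] If $n\alpha<1$, then
$\E\big[|U_n-\sqrt{n!\beta_n}\,N^{-n\alpha/2}Z_1^{(n,H_n)}|^2\big]\leq C/N$.
\end{itemize}
\end{proposition}

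\begin{proof}
(a) We have $\E[I_n(f_i^{(n)})I_n(f_j^{(n)})]\asymp(1+|i-j|)^{-n\alpha}$. This
is Lemma \ref{lem}, except for the upper bound when $|i-j|\leq1$, which
follows from Cauchy--Schwarz and $\|f_i^{(n)}\|\leq C$. For each $i$, the sum
of $(1+|i-j|)^{-n\alpha}$ over $j$ lies between $s_N(n\alpha)$ and
$2s_N(n\alpha)$. Sum over $i$ and divide by $N^2$.

(b) By \eqref{incr}, the difference to be estimated is $N^{-1}\sum_iD_i$,
where
\[
D_i=I_n\big(f_i^{(n)}\big)-I_n\big(e_i^{(n)}\big).
\]
If $|i-j|\leq1$, then $|\E[D_iD_j]|\leq C$ by Cauchy--Schwarz. If
$\ell=|i-j|\geq2$, expand $\E[D_iD_j]$ into four terms. Two carry a plus sign,
two carry a minus sign, and Lemma \ref{lem} puts all four in the same
interval. Therefore
\[
|\E[D_iD_j]|\leq2\,n!\,\big[(\ell-1)^{-n\alpha}-(\ell+1)^{-n\alpha}\big].
\]
The sum of the brackets over $\ell\geq2$ telescopes to $1+2^{-n\alpha}$. Hence
$\sum_j|\E[D_iD_j]|\leq C$ for each $i$, and (b) follows.
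\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\kappa=\lambda_2\sqrt{2\beta_2}$, the expansion \eqref{chaos} and the
orthogonality of the chaoses give
\[
\E\big[|V_N-\kappa N^{-\alpha}R|^2\big]
=\lambda_2^2\,\E\big[|U_2-\sqrt{2\beta_2}\,N^{-\alpha}R|^2\big]
+\sum_{m=2}^q\lambda_{2m}^2\,\E[U_{2m}^2].
\]
By Proposition \ref{prop}, each term on the right is at most
$Cs_N(4\alpha)/N$. Thus
\[
\E\big[|N^\alpha V_N-\kappa R|^2\big]\leq CN^{2\alpha-1}s_N(4\alpha).
\]
This bound has the order displayed in \eqref{rate}, which tends to zero
because $0<\alpha<\frac12$. For $q\geq2$, the term $m=2$ gives the matching
lower bound.
\end{proof}

\section{The reproduction property}\label{secR}

By \eqref{chaos} we have $T_n=\lambda_nU_n$. For the Gaussian limits we use
the criterion of Nualart and Peccati \cite[Theorem 1]{NuPe}: if $n\geq2$ and
$F_N\in L^2([0,1]^n)$ are nonzero symmetric kernels with
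$\|F_N\otimes_rF_N\|=o(\|F_N\|^2)$ for $r=1,\dots,n-1$, then $I_n(F_N)$,
divided by its standard deviation, converges in law to a standard normal
variable. The summation that follows \eqref{four} below is the usual one from
the proof of the Breuer--Major theorem by this criterion; see
\cite[Chapter 7]{NP}.

\begin{proof}[Proof of Theorem \ref{thm2}]
If $n\alpha<1$, multiply the bound of Proposition \ref{prop}(b) by
$N^{n\alpha}$. This proves the first statement.

Assume now $n\alpha\geq1$. Let $f_i$ be the symmetrization of $f_i^{(n)}$ and
let $F_N=\sum_if_i$, so that $NU_n=I_n(F_N)$. By \eqref{contr}, the measure
defining $f_i$ is the translate by $(i,\dots,i)$ of a symmetric probability
measure $\mu$ on $(0,1]^n$ that depends on neither $i$ nor $N$. So
$\langle f_i,f_j\rangle=\theta(i-j)$ for an even function $\theta$ independent
of $N$. By Lemma \ref{lem}, $\theta>0$ and $\theta(\ell)\sim\ell^{-n\alpha}$
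as $\ell\to\infty$. Consequently
\[
N\,\E[U_n^2]=n!\sum_{|\ell|<N}\Big(1-\frac{|\ell|}N\Big)\theta(\ell)
\]
tends to $n!\sum_{\ell\in\mathbb Z}\theta(\ell)\in(0,\infty)$ if $n\alpha>1$,
and is equivalent to $2\,n!\log N$ if $n\alpha=1$.

It remains to bound the contractions. For $1\leq r<n$ we have
$\|F_N\otimes_rF_N\|^2=\sum_{i,j,k,l}A_{ijkl}$, where
$A_{ijkl}=\langle f_i\otimes_rf_j,f_k\otimes_rf_l\rangle$. By \eqref{gram},
$A_{ijkl}$ is the integral of
\[
\prod_{a\leq r}\big|(i-j+x_a-y_a)(k-l+z_a-w_a)\big|^{-\alpha}
\prod_{a>r}\big|(i-k+x_a-z_a)(j-l+y_a-w_a)\big|^{-\alpha}
\]
against $\mu(dx)\mu(dy)\mu(dz)\mu(dw)$. Let $i',j',k',l'\in\{0,1,2,3\}$ be the
ranks of $i,j,k,l$ among the distinct elements of $\{i,j,k,l\}$ in increasing
order, and put $\rho_{ij}=(1+|i-j|)^{-\alpha}$. For $|t|\leq1$,
\[
|i-j+t|^{-\alpha}\leq12^\alpha\rho_{ij}\,|i'-j'+t|^{-\alpha}.
\]
Indeed, if $|i-j|\leq1$ then $i'-j'=i-j$; otherwise
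$|i-j+t|\geq(1+|i-j|)/3$ and $|i'-j'+t|\leq4$. The same holds for the other
pairs of indices. Since $A_{i'j'k'l'}\leq C$ by Cauchy--Schwarz, we get
\begin{equation}\label{four}
A_{ijkl}\leq C\,(\rho_{ij}\rho_{kl})^r(\rho_{ik}\rho_{jl})^{n-r}.
\end{equation}
Use $\rho_{ij}^r\rho_{ik}^{n-r}\leq\rho_{ij}^n+\rho_{ik}^n$ and sum over
$i$, $j$, $k$, $l$ in this order. As $\|F_N\|^2\asymp Ns_N(n\alpha)$ by
Proposition \ref{prop}(a), the result is
\[
\frac{\|F_N\otimes_rF_N\|^2}{\|F_N\|^4}
\leq C\,\frac{s_N(r\alpha)\,s_N((n-r)\alpha)}{N\,s_N(n\alpha)}.
\]
If $r\alpha<1$ and $(n-r)\alpha<1$, the right side is
$O(N^{1-n\alpha}/s_N(n\alpha))$, which tends to zero both for $n\alpha>1$ and
for $n\alpha=1$. Otherwise one factor in the numerator is $O(\log N)$ and the
other is $O(N^{1-\alpha})$, so the right side again tends to zero. The
criterion applies.
\end{proof}

\section{Estimation of $H$: consistency and asymptotics}\label{secE}

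We use two more standard facts from \cite[Chapter 2]{NP}. The first is
Shigekawa's theorem that a nonzero multiple integral has a density. It shows
that $S_N>0$ almost surely, so $\hat H_N$ is well defined. The second is
hypercontractivity: if $X$ is a sum of multiple integrals of orders at most
$2q$, then $\|X\|_p\leq C_{p,q}\|X\|_2$ for $1\leq p<\infty$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By the proof of Theorem \ref{thm1} and hypercontractivity, there is
$\delta>0$ such that, for every $p$,
\[
\|N^\alpha V_N-\kappa R\|_p=O(N^{-\delta}),\qquad\|V_N\|_p=O(N^{-\alpha}).
\]
For $p>1/\delta$ the series $\sum_N\E[|N^\alpha V_N-\kappa R|^p]$ converges,
so $N^\alpha V_N\to\kappa R$ almost surely. In particular $V_N\to0$ almost
surely, and the identity $1+V_N=N^{2(H-\hat H_N)}$ gives $\hat H_N\to H$. The
same identity shows that
\[
2N^{2(1-\hat H_N)/q}(H-\hat H_N)\log N=N^\alpha\varphi(V_N),
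\qquad\varphi(x)=(1+x)^{1/q}\log(1+x).
\]
The function $(\varphi(x)-x)/x^2$ has finite limits at $-1$, $0$ and
$+\infty$, so $|\varphi(x)-x|\leq Cx^2$ on $(-1,\infty)$. Hence
$|N^\alpha\varphi(V_N)-N^\alpha V_N|\leq CN^{-\alpha}(N^\alpha V_N)^2$, which
tends to zero almost surely and in every $L^p(\Omega)$.
\end{proof}

\end{document}
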